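\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[A short proof of the global Nash-Kuiper theorem]{A short proof of the global Nash-Kuiper theorem for compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and Sz\'ekelyhidi proved that short immersions and embeddings of a compact $n$-manifold into $\R^{n+1}$ are uniform limits of $C^{1,\theta}$ isometric ones, for $\theta<1/5$ if $n=2$ and $\theta<1/(n^2+n+1)$ if $n\geq3$. We give a short, self-contained proof, which treats all dimensions at once and yields every $\theta<1/(2n+1)$. It uses no adapted short immersions, no triangulation and no conformal coordinates.
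\end{abstract}

\maketitle

\section{Introduction}

Consider a compact manifold $\M$ of dimension $n\geq 2$ carrying a Riemannian metric $g$ of class $C^1$. An immersion $u:\M\to\R^{n+1}$ is \emph{short} if the induced metric $u^\sharp e$ satisfies $u^\sharp e\leq g$, and \emph{isometric} if $u^\sharp e=g$. Nash \cite{Nash54} and Kuiper \cite{Kui55} showed that the $C^1$ isometric immersions are uniformly dense among the short ones, and likewise for embeddings. This fails in $C^2$. By work of Cohn-Vossen \cite{CV27} and Herglotz \cite{Her43}, any two $C^2$ isometric embeddings of a positively curved sphere in $\R^3$ are congruent.

Between these two cases lie the classes $C^{1,\theta}$. Borisov \cite{Bor59} proved rigidity for $\theta>2/3$. In the other direction he announced in \cite{Bor65} that the Nash-Kuiper theorem holds on balls for $\theta<(n^2+n+1)^{-1}$. This was proved by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS12}. For two-dimensional discs, De Lellis, Inauen and Sz\'ekelyhidi \cite{DIS18} reached $\theta<1/5$ by means of conformal coordinates.

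On a general compact manifold the method of \cite{CDS12} gives only $\theta<(1+n(n+1)^2)^{-1}$. Cao and Sz\'ekelyhidi \cite{CS22} removed this loss and obtained the two local exponents globally. The purpose of this paper is to give a simpler proof of their result, in the following form.

\begin{theorem}[Main Theorem]\label{t:main}
Let $\M$ be a compact manifold of dimension $n\geq2$, with or without boundary, let $g$ be a $C^1$ metric on $\M$, and let
$$0<\theta<\frac1{2n+1}.$$
For every short $C^1$ immersion $u:\M\to\R^{n+1}$ and every $\eps>0$ there is an isometric immersion $v\in C^{1,\theta}(\M;\R^{n+1})$ with $\|v-u\|_0<\eps$. When $u$ is an embedding, one can take $v$ to be an embedding too.
\end{theorem}

For $n=2$ this is \cite[Theorem 1.1]{CS22}. For $n\geq3$ it contains \cite[Theorem 1.2]{CS22}, because $2n+1<n^2+n+1$. The exponent is not the best one known. On Euclidean domains with $C^2$ metrics, Cao, Hirsch and Inauen \cite{CHI25} have reached $(n^2-n+1)^{-1}$ and Inauen \cite{Ina26} has reached $(2n-1)^{-1}$. Both papers remark that their results can be carried over to compact manifolds by the method of \cite{CS22}. That method is an induction over the skeleta of a triangulation, with an infinite iteration for each skeleton, in a class of ``adapted'' short immersions whose second derivatives may blow up at a controlled rate. It also underlies the later global results in \cite{CI24,CS25}, and we know of no earlier alternative to it.

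As in all these works, we use Nash's iteration by stages and steps. Roughly speaking, if each stage divides the metric error by a large number $K$ and multiplies the second derivatives by $K^J$, the limit is $C^{1,\theta}$ for $\theta<1/(2J+1)$; see \cite{CDS12}. Two observations let us achieve $J=n$ on a manifold.

The first replaces the induction over skeleta. Overlapping charts increase $J$ only if one insists on correcting the error everywhere in every stage. We correct it only on a disjoint union of small cells, separated by thin walls, and we \emph{move the walls} from one stage to the next. Each point is then missed in an arbitrarily small fraction of the stages, which costs arbitrarily little in the exponent. The size of the error is an explicit, smooth, strictly positive function at every stage, so no singular estimates arise. The cells are Kolmogorov's shifted cubes \cite{Kol57}; see also Ostrand \cite{Ost65}.

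The second replaces conformal coordinates. A single explicit trigonometric corrugation removes a whole row and column of the error matrix (Lemma \ref{l:corrugation}), so a stage needs only $n$ steps. The underlying ideas are due to others. In \cite{CHI25}, oscillatory errors are cancelled by a tangential correction up to a remainder in a smaller block of the matrix. In \cite{Ina26}, the directions are grouped in $n$ families and the factor $K$ is paid only between families. Those papers add the corrugations of a family one at a time, using iterated integration by parts and a Picard iteration. We add them simultaneously and give up one factor of $K$, and then one algebraic identity suffices.

To our knowledge, the use of moving walls in this problem and the closed formula of Lemma \ref{l:corrugation} are new. From \cite{CS22} we keep the form $\rho^2(g+h)$ of the error, its update through a cut-off function, and the device of using mollified data only to build the perturbation. The ansatz for the perturbation is that of \cite{CHI25}, which goes back to \cite{Kui55,LP17} and is studied in general in \cite{IL26}. No result of any of these papers is used in the proof.

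Section \ref{s:prelim} contains the notation and three elementary lemmas. The local step and stage are in Section \ref{s:iterate}, and the global iteration is in Section \ref{s:inductive}. In Section \ref{s:proof} we construct a starting map and deduce Theorem \ref{t:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}

On $\M$ we measure tensors in the operator norm of $g$ and differentiate them with a fixed smooth connection. We write $\|\cdot\|_j$ and $\|\cdot\|_{1+\theta}$ for the $C^j$ and $C^{1,\theta}$ norms, and recall that
\begin{equation}\label{e:interpolation}
\|f\|_{1+\theta}\leq C\|f\|_1^{1-\theta}\|f\|_2^{\theta}.
\end{equation}
Every chart is assumed to extend smoothly to a neighbourhood of the closure of its domain. To allow for a boundary, we identify the domain with a bounded, relatively open subset $\Omega$ of a closed linear half-space $\mathbb H\subset\R^n$. In a chart, derivatives and norms are Euclidean and $u^\sharp e=\nabla u^T\nabla u$. We set $\sym P=\frac12(P+P^T)$ and $\xi\odot\xi'=\sym(\xi\otimes\xi')$.

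An immersion $u:\Omega\to\R^{n+1}$ has an oriented unit normal $\zeta$ and a dual tangent frame $T=\nabla u(\nabla u^T\nabla u)^{-1}$. Both are smooth functions of the matrix $\nabla u$, and
\begin{equation}\label{e:frame}
|\zeta|=1,\qquad \nabla u^T\zeta=T^T\zeta=0,\qquad \nabla u^TT=\Id.
\end{equation}

Given a number $\mu\geq1$ and a positive function $A$ on $\Omega$, we write $f=O_\mu(A)$ if $f$ is smooth and
$$
|\nabla^jf(x)|\leq C_j\,\mu^jA(x)\qquad\text{for all }x\in\Omega,\ j\geq0.
$$
These bounds are pointwise, and $A$ is never differentiated. They persist when $\mu$ or $A$ is increased. By the product rule, $O_\mu(A)O_\mu(A')=O_\mu(AA')$. By the chain rule, if $f=O_\mu(1)$ takes values in a fixed compact set $\K$, and $\Psi$ is a fixed function, smooth near $\K\times\R^n$ and periodic in the second variable, then $\Psi(f(x),\mu x)=O_\mu(1)$.

\subsection{Decomposition into primitive metrics}

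Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, let $e_0=0$, and put $\xi_{ij}=e_j-e_i$ for $0\leq i<j\leq n$. The matrices $\xi_{ij}\otimes\xi_{ij}$ form a basis of the symmetric matrices. For $0\leq k\leq n$ define the compact convex set
$$
\K_k=\Big\{\sum_{0\leq i<j\leq k}c_{ij}\,\xi_{ij}\otimes\xi_{ij}\ :\ |c_{ij}-1|\leq2^{-k}\Big\}.
$$
Thus $\K_0=\{0\}$, while $\K_n$ is a neighbourhood of the positive definite matrix $G_*=\sum_{i<j}\xi_{ij}\otimes\xi_{ij}$.

\begin{lemma}\label{l:atlas}
For any continuous metric $g$ on $\M$ there are a finite atlas and $0<r\leq1$ such that every symmetric tensor $H$ with $(1-r)g\leq H\leq(1+r)g$ takes values in $\K_n$ in each chart.
\end{lemma}

\begin{proof}
Given $p\in\M$, a linear change of coordinates makes the matrix of $g(p)$ equal to $G_*$. The claim then holds near $p$ for small $r$. Finitely many such neighbourhoods cover $\M$.
\end{proof}

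\subsection{Corrugation}

\begin{lemma}\label{l:corrugation}
Let $1\leq k\leq n$. There are smooth functions $w$, $\phi$, $F$ of $(H,y)\in\K_k\times\R^n$, $2\pi$-periodic in each $y_i$ and with values in $\R$, $\R^n$, $\K_{k-1}$ respectively, such that
\begin{equation}\label{e:cell}
\nabla_yw\otimes\nabla_yw+2\sym\nabla_y\phi+F=H.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_{ij}\in[\frac12,\frac32]$ be the coefficients of $H$. For $0\leq i<k$ abbreviate $\xi_i=\xi_{ik}$ and $c_i=c_{ik}$. With $L=2^{n+5}$ set
$$
w=\sum_{i=0}^{k-1}w_i,\qquad w_i=\sqrt{2c_i}\,L^{-i}\sin(L^i\xi_i\cdot y).
$$
Write $P\equiv Q$ if $P-Q$ is a finite sum of terms
$$
\cos(\omega\cdot y)\,b\odot\omega=\sym\nabla_y\big(\sin(\omega\cdot y)\,b\big),
$$
where $\omega\in\Z^n$ and $b\in\R^n$ depends smoothly on $H$. Such terms can be absorbed in $\phi$, so we only need $F$ with $\nabla_yw\otimes\nabla_yw+F\equiv H$.

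The diagonal terms of $\nabla_yw\otimes\nabla_yw$ are
$$
\nabla_yw_i\otimes\nabla_yw_i=c_i\big(1+\cos(2L^i\xi_i\cdot y)\big)\xi_i\otimes\xi_i\equiv c_i\,\xi_i\otimes\xi_i.
$$
The cross terms, for $i<j<k$, are
$$
2\nabla_yw_i\odot\nabla_yw_j=2\sqrt{c_ic_j}\sum_{t=\pm L^{i-j}}\cos\big(L^j(\xi_j+t\xi_i)\cdot y\big)\,\xi_i\odot\xi_j.
$$
Since $\xi_i-\xi_j=\xi_{ij}$, we have the identity
$$
(1+t)^2\,\xi_i\odot\xi_j=(\xi_i+t\xi_j)\odot(\xi_j+t\xi_i)-t\,\xi_{ij}\otimes\xi_{ij}.
$$
Hence $2\nabla_yw_i\odot\nabla_yw_j\equiv-f_{ij}\,\xi_{ij}\otimes\xi_{ij}$, where
$$
f_{ij}=2\sqrt{c_ic_j}\sum_{t=\pm L^{i-j}}\frac{t}{(1+t)^2}\cos\big(L^j(\xi_j+t\xi_i)\cdot y\big).
$$
So we take $F=\sum_{i<j<k}(c_{ij}+f_{ij})\,\xi_{ij}\otimes\xi_{ij}$. It lies in $\K_{k-1}$ because $|f_{ij}|\leq24/L\leq2^{-k}$.
\end{proof}

\subsection{Embeddings}

\begin{lemma}\label{l:embedding}
For each $C^1$ embedding $u:\M\to\R^{n+1}$ there is $\eps(u)>0$ with the following property. A $C^1$ map $v$ is an embedding whenever $\|v-u\|_0\leq\eps(u)$ and $|d(v-u)X|\leq\frac12|du\,X|$ for all tangent vectors $X$.
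\end{lemma}

\begin{proof}
Such a map is clearly an immersion. By compactness there is $s>0$ such that any $x,x'$ with $|u(x)-u(x')|\leq s$ are joined by a coordinate segment whose image under $u$ has length at most $\frac32|u(x)-u(x')|$. Integrating along this segment gives
$$
|(v-u)(x)-(v-u)(x')|\leq\tfrac34|u(x)-u(x')|.
$$
With $\eps(u)=s/4$ this inequality also holds when $|u(x)-u(x')|>s$. Hence $v$ is injective.
\end{proof}

\section{Iteration propositions}\label{s:iterate}

This section takes place in one chart $\Omega$. All estimates are pointwise, in terms of a positive weight $\rho$.

\subsection{Adding one row of a metric - a single step}

\begin{proposition}\label{p:step}{\bf[Step]}
Let $1\leq k\leq n$, let $\gamma,\mu,K\geq1$, and let $\rho:\Omega\to(0,K^{-1/2}]$. Suppose that $u:\Omega\to\R^{n+1}$, $a:\Omega\to\R$ and $H:\Omega\to\K_k$ are smooth and satisfy
\begin{gather*}
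\gamma^{-1}\Id\leq u^\sharp e\leq\gamma\Id,\qquad|a|\leq3\rho,\\
\nabla^2u,\ \nabla a=O_\mu(\rho\mu/K),\qquad\nabla H=O_\mu(\mu/K).
\end{gather*}
Then there are $v:\Omega\to\R^{n+1}$, equal to $u$ outside $\supp a$, and $H':\Omega\to\K_{k-1}$ such that
\begin{gather}
v-u=O_\mu(\rho/\mu),\qquad H'=O_\mu(1),\label{e:step1}\\
v^\sharp e+a^2H'=u^\sharp e+a^2H+O_\mu(\rho^2/K).\label{e:step2}
\end{gather}
The implied constants depend only on $n$, $\gamma$ and those in the hypotheses.
\end{proposition}

\begin{proof}
The hypotheses give $a=O_\mu(\rho)$ and $\nabla u,H=O_\mu(1)$. Therefore the frame of $u$ satisfies
\begin{equation}\label{e:frame-est}
\zeta,\ T=O_\mu(1),\qquad\nabla\zeta,\ \nabla T=O_\mu(\rho\mu/K).
\end{equation}
Evaluate the functions of Lemma \ref{l:corrugation} and their derivatives at $(H(x),\mu x)$, and set
$$
W=\frac{a\,w}{\mu},\qquad\Phi=\frac{a^2\phi}{\mu},\qquad v=u+W\zeta+T\Phi,\qquad H'=F.
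$$
Then $W=O_\mu(\rho/\mu)$, $\Phi=O_\mu(\rho^2/\mu)$ and $H'=O_\mu(1)$, which gives \eqref{e:step1}. By the bounds on $\nabla a$ and $\nabla H$,
\begin{equation}\label{e:WPhi}
\nabla W=a\nabla_yw+O_\mu(\rho/K),\qquad\nabla\Phi=a^2\nabla_y\phi+O_\mu(\rho^2/K).
\end{equation}
By \eqref{e:frame-est},
$$
\nabla v=\nabla u+\zeta\otimes\nabla W+T\nabla\Phi+O_\mu(\rho^2/K).
$$
Using \eqref{e:frame} we obtain
$$
v^\sharp e-u^\sharp e=\nabla W\otimes\nabla W+2\sym\nabla\Phi+(T\nabla\Phi)^TT\nabla\Phi+O_\mu(\rho^2/K).
$$
The third term on the right is $O_\mu(\rho^4)$, and $\rho^4\leq\rho^2/K$. By \eqref{e:WPhi} and \eqref{e:cell}, the first two terms add up to $a^2(H-H')+O_\mu(\rho^2/K)$. This is \eqref{e:step2}.
\end{proof}

\subsection{Adding a whole metric - a stage}

\begin{proposition}\label{p:stage}{\bf[Stage]}
Given $\chi\in C_c^\infty(\Omega;[0,1])$ and $\gamma\geq1$, there are constants $K_0,C\geq1$, depending only on $n,\Omega,\chi,\gamma$, with the following property. Let $K,\lambda\geq K_0$, and let $u\in C^2(\Omega;\R^{n+1})$, $\rho\in C^1(\Omega)$ and $H\in C^1(\Omega;\K_n)$ satisfy
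\begin{gather*}
\gamma^{-1}\Id\leq u^\sharp e\leq\gamma\Id,\qquad0<\rho\leq K^{-1/2},\\
|\nabla^2u|,\ |\nabla\rho|\leq\gamma\rho\lambda,\qquad|\nabla H|\leq\gamma\lambda.
\end{gather*}
Then there is a smooth map $z:\Omega\to\R^{n+1}$, supported in $\supp\chi$, with
\begin{equation}\label{e:stage1}
|z|\leq C\rho/\lambda,\qquad|\nabla z|\leq C\rho,\qquad|\nabla^2z|\leq C\rho K^n\lambda,
\end{equation}
and such that $\E=(u+z)^\sharp e-u^\sharp e-\chi^2\rho^2H$ satisfies
\begin{equation}\label{e:stage2}
|\E|\leq C\rho^2/K,\qquad|\nabla\E|\leq C\rho^2K^{n-1}\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Put $\mu_j=K^j\lambda$. Fix a smooth probability density $\varphi$ supported in the interior of $\mathbb H\cap B_1(0)$, and let $\bar f(x)=\int f(x+y/\mu_1)\varphi(y)\,dy$. For large $K_0$ this is defined on a fixed neighbourhood of $\supp\chi$ in $\Omega$, where we work from now on.

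On a segment of length $1/\mu_1$ the function $\log\rho$ varies by at most $\gamma/K\leq1$, so $\rho$ changes by a factor less than $3$. Consequently, if $|\nabla f|\leq\gamma A\lambda$ with $A=1$ or $A=\rho$, then
\begin{equation}\label{e:mollify}
|\bar f-f|\leq CA/K,\qquad\nabla\bar f=O_{\mu_1}(A\lambda).
\end{equation}
This applies to $f=H$ with $A=1$, and to $f=\nabla u$ and $f=\rho$ with $A=\rho$. By convexity $\bar H$ takes values in $\K_n$. The function $a=\chi\bar\rho$ satisfies $|a|\leq3\rho$ and $\nabla a=O_{\mu_1}(\rho\lambda)$.

Starting from $(v_0,H_0)=(\bar u,\bar H)$, we construct $(v_j,H_j)$ for $j=1,\dots,n$ by applying Proposition \ref{p:step} to $(v_{j-1},a,H_{j-1})$, with $k=n-j+1$, $\mu=\mu_j$, and $2\gamma$ in place of $\gamma$. The derivative bounds needed for this are
$$
\nabla^2v_{j-1},\ \nabla a=O_{\mu_j}(\rho\mu_{j-1}),\qquad\nabla H_{j-1}=O_{\mu_j}(\mu_{j-1}).
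$$
They hold for $j=1$ by \eqref{e:mollify}, and pass from $j$ to $j+1$ by \eqref{e:step1}. The same estimates give $|\nabla v_j-\nabla u|\leq C\rho\leq CK^{-1/2}$, so $(2\gamma)^{-1}\Id\leq v_j^\sharp e\leq2\gamma\Id$ at each step if $K_0$ is large.

Let $z=v_n-\bar u$, extended by zero. Then \eqref{e:stage1} follows from \eqref{e:step1}. Moreover,
$$
\E=\big(v_n^\sharp e-\bar u^\sharp e-a^2\bar H\big)+\chi^2\big(\bar\rho^2\bar H-\rho^2H\big)+2\sym\big((\nabla u-\nabla\bar u)^T\nabla z\big).
$$
Since $H_n=0$, summing \eqref{e:step2} shows that the first term is $O_{\mu_n}(\rho^2/K)$. By \eqref{e:mollify} and \eqref{e:stage1}, the other two terms are bounded by $C\rho^2/K$, and their derivatives by $C\rho^2\lambda+C\rho^2K^{n-1}\lambda$. This proves \eqref{e:stage2}.
\end{proof}

\section{Inductive construction with moving cut-offs}\label{s:inductive}

We now show that an immersion whose metric error is close to a small multiple of $g$ can be made isometric. No bound on its second derivatives is assumed.

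\begin{proposition}\label{p:inductive}
For $0<\theta<1/(2n+1)$ there are $\eta,\delta_0\in(0,1)$ with the following property. Let $0<\delta\leq\delta_0$, and let $u_0:\M\to\R^{n+1}$ be a smooth immersion with
\begin{equation}\label{e:start}
\|u_0^\sharp e-(1-\delta)g\|_0\leq\eta\delta.
\end{equation}
Then for every $\eps>0$ there is a $C^{1,\theta}$ isometric immersion $v$ with $\|v-u_0\|_0<\eps$, which is an embedding if $u_0$ is one.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Parameters}

Take the atlas and the number $r$ given by Lemma \ref{l:atlas} for $g$. Embed $\M$ smoothly in some $\R^N$. By the Lebesgue number lemma we can dilate this embedding so that the intersection of $\M$ with any closed unit cube lies in one chart. Fix $\beta\in(0,1)$, an integer $m>N$, and $\eta$ such that
\begin{equation}\label{e:parameters}
\beta^2>(2n+1)\theta,\qquad\frac Nm\leq1-\beta,\qquad\eta=\frac{r}{2(N+1)}.
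\end{equation}
The remaining parameters are chosen in the following order. First $K\geq4$ is taken large. Then $\delta_0\leq1/K$ is taken small, depending on $K$. Last, $\lambda_0$ is taken large, depending on $K$, $\delta$, $u_0$ and $\eps$. We set
$$
\sigma=K^{-\beta},\qquad\lambda_q=\lambda_0K^{(n+\frac12)q},
$$
and assume $\sigma\leq r/2$. Constants $C$ are independent of $K,\delta,u_0,\lambda_0$ and $q$. Constants $C_K$ may depend on $K$, but not on the other four.

\subsection{Definition of cut-off functions}

Let $\psi:\R\to[0,1]$ be smooth and $1$-periodic, with $\psi=0$ near $\Z$ and $\psi(s)=1$ whenever $\dist(s,\Z)\geq\frac1{2m}$. For $x\in\M\subset\R^N$ and $q\geq0$ define
$$
\chi_q(x)=\prod_{i=1}^N\psi\Big(x_i-\frac qm\Big).
$$
The sequence $\chi_q$ has period $m$, and it has two further properties.
\begin{itemize}
\item[(a)] Each $\chi_q$ is a finite sum of smooth functions with disjoint compact supports, each support lying in one chart.
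\item[(b)] For each $x\in\M$, among any $m$ consecutive indices $q$ at most $N$ have $\chi_q(x)\neq1$.
\end{itemize}
For (a), restrict $\chi_q$ to the cubes of the unit grid shifted by $\frac qm(1,\dots,1)$. For (b), note that for each $i$ the inequality $\dist(x_i-\frac qm,\Z)<\frac1{2m}$ holds for at most one residue $q$ modulo $m$.

To count how long a point has been missed, let $\nu_0=1$, and let $\nu_{q+1}(x)=1$ if $\chi_q(x)=1$ and $\nu_{q+1}(x)=\nu_q(x)+1$ otherwise. Since $m>N$, property (b) gives $\nu_q\leq N+1$, that is,
\begin{equation}\label{e:counter}
\eta\nu_q\leq r/2.
\end{equation}

\subsection{The error size sequence}

Define smooth positive functions $\rho_q$ by
$$
\rho_0^2=\delta,\qquad\rho_{q+1}^2=\tau_q\rho_q^2,\qquad\tau_q=1-\chi_q^2+\sigma\chi_q^2\in[\sigma,1].
$$
At each point, (b) shows that $\tau_j=\sigma$ for all but at most $N(q/m+1)\leq(1-\beta)q+N$ of the indices $j<q$. Hence
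\begin{equation}\label{e:decay}
\|\rho_q\|_0\leq\delta^{1/2}\sigma^{(\beta q-N)/2}\leq C_K\,\delta^{1/2}K^{-\beta^2q/2}.
\end{equation}
We will also need the function $t_q=(1-\chi_q^2)/\tau_q$, which takes values in $[0,1]$ and vanishes where $\chi_q=1$. By periodicity in $q$ we have $|\nabla t_q|,|\nabla\log\tau_q|\leq C_K$, and so $|\nabla\log\rho_q|\leq C_Kq$. Also $\rho_q\geq\delta^{1/2}K^{-q/2}$. Thus, if $\lambda_0$ is large, then for all $q\geq0$
\begin{equation}\label{e:slow}
|\nabla t_q|,\ |\nabla\log\rho_q|,\ |\nabla\log\rho_{q+1}|\leq\lambda_q,\qquad\rho_q\lambda_q\geq1.
\end{equation}

\subsection{Inductive construction}

We construct smooth immersions $u_q$ such that, with the $C^1$ tensor $h_q$ defined by
$$
g-u_q^\sharp e=\rho_q^2(g+h_q),
$$
the following estimates hold on $\M$:
\begin{equation}\label{e:induction}
|h_q|\leq\eta\nu_q,\qquad|\nabla h_q|\leq\lambda_q,\qquad|\nabla^2u_q|\leq\rho_q\lambda_q.
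\end{equation}

\subsection*{Initial step $q=0$}
The first estimate is \eqref{e:start}. The other two hold when $\lambda_0$ is large.

\subsection*{Inductive step $q\mapsto q+1$}
Let $H=(1-\sigma)g+h_q$. By \eqref{e:counter} we have $|H-g|\leq r$, so $H$ takes values in $\K_n$ in each chart. Since $\rho_q^2\leq1/K\leq1/4$ and $|h_q|\leq1$, we also have
\begin{equation}\label{e:elliptic}
\tfrac12g\leq u_q^\sharp e\leq g.
\end{equation}
By \eqref{e:slow} and \eqref{e:induction}, the data $(u_q,\rho_q,H)$ therefore satisfy the hypotheses of Proposition \ref{p:stage} in each chart, with $\lambda=\lambda_q$ and with $\gamma$ depending only on $g$, the atlas and the connection. Here the Christoffel symbols and the derivatives of $g$ contribute bounded terms, which are absorbed because $\lambda_q\geq\rho_q\lambda_q\geq1$.

Apply that proposition to each of the summands of $\chi_q$ in (a). Only finitely many summands occur as $q$ varies, so $K_0$ and $C$ are uniform, and we may assume $K,\lambda_0\geq K_0$. The resulting perturbations have disjoint supports. Let $z_q$ be their sum and set $u_{q+1}=u_q+z_q$. Then
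$$
u_{q+1}^\sharp e=u_q^\sharp e+\chi_q^2\rho_q^2H+\E_q,
$$
where $z_q$ and $\E_q$ satisfy \eqref{e:stage1} and \eqref{e:stage2} on $\M$, with $\rho=\rho_q$ and $\lambda=\lambda_q$. Subtracting from $g$ gives
$$
g-u_{q+1}^\sharp e=\rho_{q+1}^2g+(1-\chi_q^2)\rho_q^2h_q-\E_q,
$$
that is,
$$
h_{q+1}=t_qh_q-\rho_{q+1}^{-2}\E_q.
$$
Using $\rho_q^2\leq K^\beta\rho_{q+1}^2$, \eqref{e:slow} and $K^n\lambda_q=K^{-1/2}\lambda_{q+1}$, we find
\begin{align*}
|h_{q+1}|&\leq\eta\,t_q\nu_q+CK^{\beta-1},\\
|\nabla h_{q+1}|&\leq2\lambda_q+CK^{n-1+\beta}\lambda_q\leq CK^{-1/2}\lambda_{q+1},\\
|\nabla^2u_{q+1}|&\leq C\rho_qK^n\lambda_q\leq CK^{(\beta-1)/2}\rho_{q+1}\lambda_{q+1}.
\end{align*}
Now $t_q\nu_q+1\leq\nu_{q+1}$, because $t_q\leq1$ and $t_q=0$ where $\chi_q=1$. Since $\beta<1$, a large choice of $K$, independent of $q$, yields \eqref{e:induction} for $q+1$.

\subsection{Conclusion}

By \eqref{e:interpolation}, \eqref{e:stage1} and \eqref{e:decay},
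$$
\|z_q\|_{1+\theta}\leq C\|\rho_q\|_0(K^n\lambda_q)^\theta\leq C_K\,\lambda_0^\theta\,K^{((2n+1)\theta-\beta^2)q/2}.
$$
This is summable by \eqref{e:parameters}, so $u_q$ converges in $C^{1,\theta}$ to a map $v$. As $|g-u_q^\sharp e|\leq2\rho_q^2\to0$, the limit is an isometric immersion. The same estimates give
$$
\|v-u_0\|_0\leq C/\lambda_0,\qquad\|v-u_0\|_1\leq C_K\,\delta^{1/2}.
$$
By the second bound and \eqref{e:elliptic}, we can fix $\delta_0$, independently of $u_0$ and $\lambda_0$, so that $|d(v-u_0)X|\leq\frac12|du_0\,X|$ for all $X$. By the first bound, $\|v-u_0\|_0<\eps$ when $\lambda_0$ is large. If $u_0$ is an embedding, we also require $C/\lambda_0\leq\eps(u_0)$, and then $v$ is an embedding by Lemma \ref{l:embedding}. This proves Proposition \ref{p:inductive}.\qed

\section{Proof of the main theorem}\label{s:proof}

It remains to find a map satisfying \eqref{e:start}. The next statement is a classical consequence of the work of Nash and Kuiper. We include a proof for completeness.

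\begin{proposition}\label{p:start}
Let $u:\M\to\R^{n+1}$ be a smooth immersion, and let $\tilde g$ be a continuous metric such that $\tilde g-u^\sharp e$ is positive definite. For every $\eps>0$ there is a smooth immersion $\tilde u$ with $\|\tilde u-u\|_0<\eps$ and $\|\tilde u^\sharp e-\tilde g\|_0<\eps$, which is an embedding if $u$ is one.
\end{proposition}

\begin{proof}
By approximation we may assume that $\tilde g$ is smooth. Apply Lemma \ref{l:atlas} to the metric $\tilde g-u^\sharp e$, and take smooth functions supported in the charts whose squares sum to $1$. This gives
$$
\tilde g-u^\sharp e=\sum_{l=1}^Pa_l^2\,\xi_l\otimes\xi_l,
$$
where each $a_l$ is smooth and compactly supported in a chart, and $\xi_l$ is a constant covector in that chart. Split each term into $J$ equal parts. We add the $PJ$ parts to the metric one after another.

Suppose that the current map $u'$ is smooth and $u'^\sharp e\geq\frac12u^\sharp e$, and that the next part is $a^2\xi\otimes\xi$, with $a=a_l/\sqrt J$ and $\xi=\xi_l$. Let $\zeta,T$ be the frame of $u'$, put $s=\mu\,\xi\cdot x$, and define
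$$
u''=u'+\frac{\sqrt2\,a}{\mu}\sin s\;\zeta-\frac{a^2}{4\mu}\sin2s\;T\xi.
$$
As $\mu\to\infty$ we have $u''\to u'$ uniformly and
$$
\nabla u''=\nabla u'+\big(\sqrt2\,a\cos s\;\zeta-\tfrac12a^2\cos2s\;T\xi\big)\otimes\xi+o(1).
$$
By \eqref{e:frame} and $2\cos^2s-\cos2s=1$,
$$
u''^\sharp e=u'^\sharp e+\big(a^2+\tfrac14a^4|T\xi|^2\cos^22s\big)\,\xi\otimes\xi+o(1).
$$
Here $|T\xi|^2=\xi\cdot(u'^\sharp e)^{-1}\xi\leq C$, with $C$ independent of $J$ and $u'$. So for large $\mu$ the part is added with an error of at most $C/J^2$, and $|\nabla u''-\nabla u'|\leq C/\sqrt J$.

The accumulated error never exceeds $CP/J$. Fix $J$ so large that this error is less than $\eps$ and preserves the bound $u'^\sharp e\geq\frac12u^\sharp e$, and that $|d(u''-u')X|\leq\frac12|du'\,X|$ each time. Then choose each $\mu$ so large that, in addition, $\|u''-u'\|_0<\eps/(PJ)$. If $u'$ is an embedding, require also $\|u''-u'\|_0\leq\eps(u')$, so that $u''$ is an embedding by Lemma \ref{l:embedding}. The last map obtained is $\tilde u$.
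\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\eta,\delta_0$ from Proposition \ref{p:inductive}, and fix $0<\delta\leq\delta_0$ with $\delta\|u\|_0<\eps/3$. The map $(1-\delta)u$ induces a metric at most $(1-\delta)^2g$. Approximating it in $C^1$, we obtain a smooth immersion $u'$ such that $\|u'-u\|_0<\eps/3$ and $(1-\delta)g-u'^\sharp e$ is positive definite. By Lemma \ref{l:embedding} we can take $u'$ to be an embedding if $u$ is one.

Proposition \ref{p:start}, with $\tilde g=(1-\delta)g$, gives a smooth immersion $u_0$ satisfying \eqref{e:start} and $\|u_0-u'\|_0<\eps/3$. Proposition \ref{p:inductive} then gives a $C^{1,\theta}$ isometric immersion $v$ with $\|v-u_0\|_0<\eps/3$. Thus $\|v-u\|_0<\eps$. Both propositions preserve embeddings, so $v$ is an embedding if $u$ is one.
\end{proof}

\end{document}
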